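\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}

\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\Box$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\br}{\mathrm{br}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\PP}{\mathbb{P}}
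\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{The number of simple modules of stably equivalent blocks\footnote{{\bf MR Subject Classification:} 20C20, 16G10, 20J06. {\bf Keywords:} Auslander--Reiten conjecture, stable equivalences of Morita type, blocks, support varieties, weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Weight each term in the Kn\"orr--Robinson alternating sum of a $p$-block by the rank of the smallest subgroup in its chain. We prove that the resulting integer is preserved by every stable equivalence of Morita type between blocks in characteristic $p$. Using the recent proof of Alperin's weight conjecture, we deduce the Auslander--Reiten conjecture on the number of simple modules in two cases: when the elements of order $p$ commute in the defect groups of both blocks, and when $p=2$ and one of the blocks has defect groups of $2$-rank at most $2$. The first condition holds for almost all $p$-groups.
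\end{abstract}

\section{Introduction}\label{sec intro}

Let $p$ be a prime and let $k$ be an algebraically closed field of characteristic $p$. Let $B=kGb$ and $B'=kG'b'$ be blocks of finite groups $G$ and $G'$, with non-trivial defect groups $D$ and $D'$. We write $l(B)$ for the number of isomorphism classes of simple $B$-modules.

\smallskip
A {\em stable equivalence of Morita type} between $B$ and $B'$, see \cite{Broue}, consists of a $(B',B)$-bimodule $M$ and a $(B,B')$-bimodule $M'$, projective on either side, such that $M'\otimes_{B'}M\cong B$ and $M\otimes_BM'\cong B'$ up to projective bimodules. The Auslander--Reiten conjecture, see \cite{ARS} and \cite{Broue}, predicts that $l(B)=l(B')$ in this situation. (It should not be confused with the conjecture of the same name on self-extensions.) It is known for algebras of finite representation type \cite{MV} and for special biserial algebras \cite{AZ}. By \cite{LZZ}, the equation $l(B)=l(B')$ is equivalent to $|\Irr(B)|=|\Irr(B')|$. See \cite{Pan} for recent work on invariants of such equivalences.

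\smallskip
Alperin's weight conjecture \cite{Alperin}, whose blockwise form is proved in the preprint \cite{OpenAI}, computes $l(B)$ from $p$-local subgroups. If $M$ has an endopermutation source, then Puig's work \cite{Puig} allows one to compare the local structures of $B$ and $B'$. We make no assumption on $M$. Then even the defect groups need not be isomorphic, see \cite{GMR}, and one has to find local information which the stable category does retain. Set
\begin{equation*}
   \rho(B):=\sum_{\sigma}(-1)^n\,\rk(E_0)\cdot l(kG_\sigma b_\sigma)\,.
\end{equation*}
Here $\sigma=(E_0<\cdots<E_n)$, with $n\ge0$, runs through the chains of non-trivial elementary abelian $p$-subgroups of $G$ up to conjugacy, $G_\sigma$ is the stabilizer of $\sigma$, and $b_\sigma:=\br_{E_n}(b)$. Without the factor $\rk(E_0)$ this is the sum of Kn\"orr and Robinson \cite{KR}.

\bigskip\noindent
{\bf Theorem A}\quad{\it
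If $B$ and $B'$ are stably equivalent of Morita type then $\rho(B)=\rho(B')$.
}

\bigskip
A more precise statement is Theorem~\ref{thm refined}. Its proof, in Sections~\ref{sec traces} and \ref{sec Thm A}, uses neither the weight conjecture nor the classification of finite simple groups. We attach to the algebra $B$ a space of trace functions which is visibly a stable invariant. We show that it has a basis indexed by points of the cohomology variety of $G$ together with simple modules of their centralizers, and we recover $\rho(B)$ from this basis as an Euler characteristic.

\smallskip
The next two theorems are proved in Section~\ref{sec simples}, and they do use \cite{OpenAI}. Recall that $\Omega_1(D)$ is the subgroup generated by the elements of order $p$ in $D$.

\bigskip\noindent
{\bf Theorem B}\quad{\it
Suppose that $\Omega_1(D)$ and $\Omega_1(D')$ are abelian. If $B$ and $B'$ are stably equivalent of Morita type then $l(B)=l(B')$ and $|\Irr(B)|=|\Irr(B')|$.
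}

\bigskip
Henn and Priddy \cite{HP} showed that almost all $p$-groups $D$, counted by Frattini length and number of generators, satisfy even $\Omega_1(D)\le Z(D)$. The following theorem has a hypothesis on only one of the two blocks.

\bigskip\noindent
{\bf Theorem C}\quad{\it
Suppose that $p=2$ and that $D$ has no elementary abelian subgroup of order $8$. If $B$ and $B'$ are stably equivalent of Morita type then $l(B)=l(B')$ and $|\Irr(B)|=|\Irr(B')|$.
}

\bigskip
We do not prove the conjecture for arbitrary pairs of blocks. Section~\ref{sec examples} lists some defect groups that are covered and shows where the method stops.

\bigskip
{\bf Notation}\quad Modules are finitely generated, and $\sEnd$ denotes stable endomorphisms. For a $p$-subgroup $E$ of $G$, the map $\br_E\colon kG\to kC_G(E)$ is truncation. For a central idempotent $e$ of $kH$ we write $\IBr(H,e)$ for the set of isomorphism classes of simple $kHe$-modules, and identify them with their Brauer characters.

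\smallskip
If $g$ is an automorphism of finite order of a variety $Z$ over $k$, then $L(g,Z)$ is its Lefschetz number on compactly supported $\ell$-adic cohomology, $\ell\ne p$, and $\chi(Z):=L(1,Z)$. For a finite group $K$ acting on a quasi-projective variety $Z$, and for $g\in K$, one has
\begin{equation}\label{eqn DL}
   \chi(Z/K)=\frac1{|K|}\sum_{h\in K}L(h,Z)\quad\text{and}\quad L(g,Z)=L(g_p,Z^{g_{p'}})\,.
\end{equation}
The second equation is \cite[Theorem~3.2]{DL}.

\section{Preliminaries}\label{sec prel}

\begin{nothing}\label{noth field}
Blocks and their projective modules and bimodules are defined over $\overline{\FF}_p$. The bimodules $M$ and $M'$, together with the isomorphisms that make them a stable equivalence of Morita type, are therefore a solution of finitely many polynomial equations over $\overline{\FF}_p$. By the Nullstellensatz we may assume that $k=\overline{\FF}_p$.

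We fix a power $q$ of $p$ such that these data are defined over $\FF_q$ and $q\equiv1$ modulo $|G|_{p'}|G'|_{p'}$. Let $F$ denote the $q$-Frobenius map and the twist of modules by it. Then $F$ fixes every simple module of every subgroup of $G$ or $G'$.
\end{nothing}

\begin{nothing}\label{noth traces}
(a) Let $U:=k[u]/(u^p)$, and let $t\in\HH^2(U)$ be the class of the exact sequence
\begin{equation}\label{eqn t}
   0\to U\to U\otimes U\to U\otimes U\to U\to0\,,
\end{equation}
whose maps are $1\mapsto d^{p-1}$, multiplication by $d:=u\otimes1-1\otimes u$, and the product. If we identify $U$ with $kC_p$, then $t$ comes from a generator of $H^2(C_p,k)$. It acts invertibly on the stable category of $U$.

An endomorphism of a free $U$-module has trace $0$ over $k$. So the trace is well defined on $\sEnd_U(T)$ for every $U$-module $T$. Since $\tr(f^p)=\tr(f)^p$, nilpotent elements of $\sEnd_U(T)$ have trace $0$ and idempotents have trace in $\FF_p$.

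\smallskip
(b) Let $A$ be a group algebra or a block. We denote by $\calP(A)$ the category of $(U,A)$-bimodules which are projective as right $A$-modules. Let $X\in\calP(A)$ and let $Y$ be a left $A$-module. Applying the exact functor $X\otimes_A-$ and dividing by $t^j$ in degree $2j$ gives a ring homomorphism
\begin{equation*}
   \Ext^{\ev}_A(Y,Y)\to\sEnd_U(X\otimes_AY)\,,\quad\varphi\mapsto\varphi_X\,.
\end{equation*}
The {\em trace function} of $X$ is defined by
\begin{equation*}
   \tau_X(Y,\varphi):=\tr(\varphi_X)\,,\quad\text{for all $Y$ and all }\varphi\in\bigoplus_{j>0}\Ext^{2j}_A(Y,Y)\,.
\end{equation*}
Let $\calT(A)$ be the $\FF_p$-span of these functions. Note that $\tau_X$ depends only on the stable isomorphism class of the bimodule $X$.

\smallskip
(c) Tensoring (\ref{eqn t}) with $X$ gives a sequence whose middle terms are projective bimodules. So $t$ acts invertibly on $X$ in the stable category of bimodules, and we also obtain a ring homomorphism $\HH^{\ev}(A)\to\sEnd(X)$, $\zeta\mapsto\zeta_X$. The endomorphism $\zeta_X\otimes_AY$ is the one attached in (b) to the central element $\zeta\otimes_AY$ of $\Ext^{\ev}_A(Y,Y)$.

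Let $V(A)$ be the variety of $k$-algebra homomorphisms $\HH^{\ev}(A)\to k$. If $X$ is indecomposable in the stable category, then there is a unique $v\in V(A)$ such that all $\zeta_X-v(\zeta)$ are nilpotent. By (a), the function $\tau=\tau_X$ then satisfies
\begin{equation}\label{eqn eigen}
   \tau(Y,\zeta\varphi)=v(\zeta)\,\tau(Y,\varphi)\quad\text{for all $Y$, $\varphi$, and all $\zeta$ of positive degree.}
\end{equation}
We write $\calT_v(A)$ for the set of all $\tau\in\calT(A)$ satisfying (\ref{eqn eigen}).

\smallskip
(d) To compute $\varphi_X$ for $\varphi$ of degree $2j$, splice $j$ copies of (\ref{eqn t}) tensored with $X\otimes_AY$, and compare the result with the sequence representing $X\otimes_A\varphi$. The comparison theorem also applies over a polynomial ring in place of $k$. Hence, if the action of $u$ on a fixed projective $A$-module depends polynomially on some parameters, then $\varphi_X$ has a representative which depends polynomially on them. The same holds for $\zeta_X$.

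\smallskip
(e) For $c\in k^\times$, let $X^{(c)}$ be the bimodule $X$ with $u$ acting as $cu$. From (\ref{eqn t}) one obtains $\tau_{X^{(c)}}(Y,\varphi)=c^{pj}\tau_X(Y,\varphi)$ for $\varphi$ of degree $2j$. Moreover, $\tau_{FX}(FY,F\varphi)=\tau_X(Y,\varphi)^q$. So $X\mapsto X^{(c)}$ and $X\mapsto FX$ induce $\FF_p$-linear actions of $k^\times$ and $F$ on $\calT(A)$. They permute the subspaces $\calT_v(A)$. The corresponding actions on $V(A)$ are the Frobenius map and $(cv)(\zeta)=c^{pj}v(\zeta)$, for $\zeta$ of degree $2j$.
\end{nothing}

\begin{nothing}\label{noth supports}
(a) For an elementary abelian $p$-group $E\ne1$ set $E_k:=E\otimes_{\FF_p}k$. Let $E_k^+$ be the set of elements of $E_k$ which do not lie in $E'_k$ for any proper subgroup $E'$ of $E$. Let $\calV(G)$ be the disjoint union of the sets $E_k^+$, for $E\le G$. The stabilizer in $G$ of $a\in E_k^+$ is $C_G(a):=C_G(E)$. By Quillen's stratification theorem, the non-zero points of the variety $V_G$ of $H^{\ev}(G,k)$ correspond to the $G$-orbits $[a]$ on $\calV(G)$. For $a\in E_k$ let $\hat a\in J(kE)$ denote a lift of $a$ under the isomorphism $J(kE)/J(kE)^2\cong E_k$.

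\smallskip
(b) For $X\in\calP(kG)$, the ring $H^{\ev}(G,k)$ maps to $\sEnd(X)$ through $\HH^{\ev}(kG)$. Let $\supp(X)\subseteq V_G$ be the finite set of its eigenvalues. In the stable category, $X$ is the direct sum of its {\em components} at the points of $\supp(X)$. If $X$ is viewed as a $k[C_p\times G]$-module, then $\supp(X)$ is the slice $t=1$ of its support variety. The theory of support varieties, see \cite{AS} and \cite[Chapter~5]{Benson2}, therefore gives the following facts.

\smallskip
(i) The support of the restriction of $X$ to a subgroup is the preimage of $\supp(X)$. The support of an induced bimodule is the image of the original support.

\smallskip
(ii) The identification of $V_E$ with $E_k$ can be normalized so that, for $X\in\calP(kE)$, the set $\supp(X)$ consists of those $a\in E_k$ for which the operator $x\mapsto ux-x\hat a$ has a Jordan block of size less than $p$. This condition does not depend on the lift $\hat a$.
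\end{nothing}

The next lemma is a form of Benson's induction theorem for modules whose variety is a line, see \cite{Benson1}.

\begin{lemma}\label{lem induction}
Let $a\in\calV(G)$ and $C:=C_G(a)$. For $X\in\calP(kG)$ let $X^a$ denote the component of $\Res^G_C(X)$ at $a$.

\smallskip
{\rm (a)} If $Z\in\calP(kC)$ has support $\{a\}$, then the Mackey decomposition has the form $\Res^G_C\Ind_C^G(Z)=Z\oplus Z'$ with $a\notin\supp(Z')$.

\smallskip
{\rm (b)} If $X\in\calP(kG)$ has support $\{[a]\}$, then $X\cong\Ind_C^G(X^a)$ in the stable category.
\end{lemma}

\begin{proof}
Let $g\in G\smallsetminus C$. Then $a\ne ga$, the group $C$ fixes $a$, and ${}^gC$ fixes $ga$. Hence no point of $V_{C\cap{}^gC}$ lies over both $a\in V_C$ and $ga\in V_{{}^gC}$. With \ref{noth supports}(b)(i) this proves (a).

For (b), choose $\eta\in H^{\ev}(C,k)$ such that $\epsilon:=\eta_X$ is the stable idempotent belonging to $X^a$. It is non-zero by \ref{noth supports}(b)(i). By the first paragraph, $\epsilon\cdot{}^g\epsilon$ is stably zero over $C\cap{}^gC$ for $g\notin C$. Set $\delta:=\Tr_C^G(\epsilon)$. The Mackey formula gives $\epsilon\delta=\epsilon$. So $\delta\ne0$ and $\delta^2=\Tr_C^G(\epsilon\delta)=\delta$. Since $\delta$ is the image of the transfer of $\eta$, it lies in the image of $H^{\ev}(G,k)$ in $\sEnd(X)$, which is a local ring. Thus $\delta=1$, and $\Ind_C^G(X^a)\cong X\oplus X_1$ stably, for some $X_1$ with $\supp(X_1)\subseteq\{[a]\}$. By (a) we have $X_1^a=0$, so $X_1$ is stably zero by \ref{noth supports}(b)(i).
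\end{proof}

We also need a variant of Deligne's comparison theorem for Euler characteristics, see \cite{Illusie}.

\begin{lemma}\label{lem Euler}
Let $Z\to P$ and $Z'\to P$ be quasi-finite morphisms of varieties defined over $\FF_q$. Suppose that, whenever $F^n$ fixes $x\in P$, the $p$-parts of the permutations induced by $F^n$ on the fibers $Z_x$ and $Z'_x$ have the same number of fixed points. Then $\chi(Z)=\chi(Z')$.
\end{lemma}

\begin{proof}
If $\dim P=0$, choose $n$ such that $F^n$ acts trivially on everything. In general, $\chi$ is additive and invariant under universal homeomorphisms. By noetherian induction we may therefore assume that $P$ is normal, affine, irreducible over $\FF_q$ and of positive dimension, and that both maps are finite \'etale. Choose a connected Galois covering $\tilde P\to P$ over $\FF_q$, with group $K$, such that $Z=\tilde P\times_KT$ and $Z'=\tilde P\times_KT'$ for finite $K$-sets $T$ and $T'$. By Chebotarev's theorem every element of $K$ is a Frobenius element, so $|T^g|=|T'^g|$ for all $p$-elements $g\in K$. By (\ref{eqn DL}) we have $\chi(Z)=|K|^{-1}\sum_gL(g,\tilde P)\,|T^g|$, and similarly for $Z'$. Since $K$ acts freely on $\tilde P$, the second equation in (\ref{eqn DL}) shows that only $p$-elements contribute.
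\end{proof}

\section{The space of trace functions}\label{sec traces}

Let $a\in\calV(G)$, let $S$ be a simple $kC_G(a)$-module, and let $i$ be a primitive idempotent of $kC_G(a)$ with $iS\ne0$. Let $X_{a,S}\in\calP(kG)$ be the right module $ikG$, with $u$ acting as left multiplication by $\hat a$, and let $\theta_{a,S}$ be its trace function. Thus $X_{a,S}\otimes_{kG}Y=iY$ is a summand of the restriction of $Y$ along the $\pi$-point $u\mapsto\hat a$, in the language of \cite{FP}.

\begin{lemma}\label{lem central}
Suppose that $a\in\calV(C)$ is fixed by the finite group $C$ and that $X\in\calP(kC)$ has support $\{a\}$. Then
\begin{equation*}
   \tau_X=\sum_{S\in\IBr(C)}\dim(X\otimes_{kC}S)\cdot\theta_{a,S}\,.
\end{equation*}
In particular, $\theta_{a,S}$ does not depend on the lift $\hat a$.
\end{lemma}

\begin{proof}
The element $\hat a$ is central in $kC$ and $\hat a^p=0$. For $s\in k$ we may thus define $X_s\in\calP(kC)$ by letting $u$ act on $X$ as $u_s:=\hat a+s(u-\hat a)$. Then $X_1=X$, and $\tau_{X_0}$ is the right hand side of the asserted equation.

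We claim that $\supp(X_s)=\{a\}$ for all $s$. Let $E$ be a maximal elementary abelian $p$-subgroup of $C$. Then $a\in E_k$, and $\Res^C_E(X)$ has support $\{a\}$. For $a'\in E_k$ and $s\ne0$ we have
\begin{equation*}
   u_s-\hat a'=s\bigl(u-(\hat a+s^{-1}(\hat a'-\hat a))\bigr)\,.
\end{equation*}
By \ref{noth supports}(b)(ii), this operator has a Jordan block of size less than $p$ if and only if $a'=a$. The same is true for $u_0-\hat a'=\hat a-\hat a'$, because $X$ is free over $kE$. The claim follows.

Now fix $Y$ and a homogeneous element $\varphi$. By \ref{noth traces}(d), the function $s\mapsto\tau_{X_s}(Y,\varphi)$ is a polynomial. By the Evens--Venkov theorem, $\varphi$ is a root of a monic polynomial over $H^{\ev}(C,k)$. Evaluating its coefficients at $a$ gives a monic polynomial $g$ over $k$, independent of $s$. By the claim, $g(\varphi_{X_s})$ is nilpotent. So $\tau_{X_s}(Y,\varphi)$ is an $\FF_p$-linear combination of the roots of $g$, by \ref{noth traces}(a). A polynomial function on $k$ with finitely many values is constant, and hence $\tau_{X_1}=\tau_{X_0}$.
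\end{proof}

\begin{notation}
Let $\Sigma(B)$ be the set of $G$-orbits of pairs $(a,S)$, where $a\in E_k^+$ for an elementary abelian $p$-subgroup $E\ne1$ of $G$, and $S\in\IBr(C_G(E),\br_E(b))$. The group $k^\times$ and the map $F$ act on $\Sigma(B)$ through the first entry. We regard $\calT(kG)$ as the direct sum of the spaces $\calT(A)$, with $A$ running through the blocks of $kG$. The vertex of the cone $V(B)$ is denoted by $0$.
\end{notation}

\begin{proposition}\label{prop basis}
{\rm (a)} The functions $\theta_{a,S}$, for $(a,S)\in\Sigma(B)$, form an $\FF_p$-basis of $\calT(B)$. It is permuted by $k^\times$ and $F$ in the same way as $\Sigma(B)$.

\smallskip
{\rm (b)} There is a map $\pi\colon\Sigma(B)\to V(B)\smallsetminus\{0\}$ with $\theta_{a,S}\in\calT_{\pi(a,S)}(B)$. It has finite fibers and commutes with $k^\times$ and $F$. For fixed $E$ and $S$, the map $a\mapsto\pi(a,S)$ is a morphism on $E_k^+$.
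\end{proposition}

\begin{proof}
(a) We first consider $kG$ and all pairs $(a,S)$. Conjugate pairs give the same function. To see that the $\theta_{a,S}$ span $\calT(kG)$, it suffices to consider bimodules $X$ whose support is a single point. If this point is $0$, then $\varphi_X$ is nilpotent for all $\varphi$ of positive degree, since $\varphi$ satisfies a homogeneous integral equation over $H^{\ev}(G,k)$. So $\tau_X=0$. If the point is $[a]$, set $C:=C_G(a)$. Lemma~\ref{lem induction}(b) gives $\tau_X(Y,\varphi)=\tau_{X^a}(\Res^G_CY,\Res^G_C\varphi)$, and Lemma~\ref{lem central} expresses this in terms of the $\theta_{a,S}$.

For linear independence, consider finitely many of the bimodules $X=X_{a',S'}$, and fix one of the pairs, say $(a,S)$. Choose $\eta\in H^{\ev}(C,k)$ without constant term which has value $1$ at $a$ and value $0$ at all other points in the supports of the $\Res^G_C(X)$. Then
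\begin{equation*}
   \tau_X\bigl(\Ind_C^G(S),\Ind_C^G(\eta\cdot1_S)\bigr)=\tau_{\Res^G_C(X)}(S,\eta\cdot1_S)=\dim(X^a\otimes_{kC}S)\in\FF_p\,.
\end{equation*}
By Lemma~\ref{lem induction}(a), this equals $1$ if $(a',S')$ is conjugate to $(a,S)$, and $0$ otherwise.

Now let $X:=X_{a,S}=ikG$, with $a\in E_k^+$. By Lemma~\ref{lem induction}(a) we have $X^a=ikC$, which is indecomposable and not a projective bimodule. So $X$ is indecomposable in the stable category, by \ref{noth supports}(b)(i). An endomorphism of $X$ is left multiplication by some $z\in ikGi$. There are no non-zero stable maps between bimodules with disjoint supports, so $z$ acts on $X^a$ as multiplication by $\br_E(z)\in ikCi$. Taking $z=bi$, we see that $Xb$ is stably isomorphic to $X$ if $\br_E(b)S=S$, and stably zero otherwise. This gives the basis of $\calT(B)$. The statement about $k^\times$ and $F$ is clear from the definitions.

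\smallskip
(b) Let $\pi(a,S)$ be the point attached to $X_{a,S}$ in \ref{noth traces}(c). It lies over $[a]\in V_G$. Hence it is non-zero and $\pi$ has finite fibers. The equivariance follows from \ref{noth traces}(e). Choose $\hat a$ to depend linearly on $a\in E_k$. By \ref{noth traces}(d), each $\zeta\in\HH^{\ev}(B)$ acts on $X_{a,S}$ by an element $z(a)\in ikGi$ which depends polynomially on $a$. By the previous paragraph, $\pi(a,S)(\zeta)$ is the image of $\br_E(z(a))$ in $ikCi/J(ikCi)=k$. This is a polynomial in $a$.
\end{proof}

We set $\Sigma_v(B):=\pi^{-1}(v)$. Non-zero functions satisfying (\ref{eqn eigen}) for distinct points $v$ are linearly independent. So $\calT_v(B)$ has the basis $\Sigma_v(B)$.

\begin{proposition}\label{prop invariance}
A stable equivalence of Morita type between $B$ and $B'$ induces an isomorphism $V(B)\cong V(B')$ and an isomorphism $\calT(B')\cong\calT(B)$. Both commute with $k^\times$ and $F$. If we identify $V(B)$ with $V(B')$, then $\calT_v(B')$ corresponds to $\calT_v(B)$ for every $v$.
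\end{proposition}

\begin{proof}
Tensoring with $M$ on either side induces equivalences between stable categories of bimodules that are projective on both sides. So the maps
\begin{equation*}
   \HH^n(B)\to\Ext^n_{B'\otimes B^{\mathrm{op}}}(M,M)\leftarrow\HH^n(B')
\end{equation*}
are bijective for $n>0$. This gives the well-known multiplicative isomorphism $\zeta\mapsto\zeta'$ in positive degrees, see \cite{Xi}, characterized by $M\otimes_B\zeta=\zeta'\otimes_{B'}M$. As $Z(B)$ and $Z(B')$ are local, it induces $V(B)\cong V(B')$.

For $\tau\in\calT(B')$ define $(M^*\tau)(Y,\varphi):=\tau(M\otimes_BY,M\otimes_B\varphi)$. Then $M^*\tau_X=\tau_{X\otimes_{B'}M}$. So $M^*$ maps $\calT(B')$ to $\calT(B)$ and commutes with $k^\times$ and $F$. It respects the equations (\ref{eqn eigen}), since $M\otimes_B(\zeta\varphi)=\zeta'\cdot(M\otimes_B\varphi)$. If $Q$ is a projective $(B,B)$-bimodule and $X\in\calP(B)$, then $\tau_{X\otimes_BQ}=0$, because $Q\otimes_BY$ is projective and $\varphi$ has positive degree. The same holds for $B'$. Hence $M^*$ and $M'^*$ are mutually inverse.
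\end{proof}

\section{Proof of Theorem~A}\label{sec Thm A}

We now express $\rho(B)$ in terms of $\Sigma(B)$. The sums over pairs of group elements below are modelled on orbifold Euler characteristics, see \cite{HiHo} and \cite{Thevenaz}.

\begin{notation}\label{not brackets}
(a) Let $H\le G$ and let $e$ be a central idempotent of $kH$. Let $\tilde e=\sum_g\tilde e(g)g$ be the corresponding central idempotent in characteristic $0$. For a class function $f$ on the set $H_{p'}$ of $p$-regular elements of $H$ set
\begin{equation*}
   \langle f\rangle_{H,e}:=\frac1{|H|}\sum_{s\in H_{p'}}\ \sum_{h\in H}f(s)\,\tilde e(hsh^{-1}s^{-1})\,.
\end{equation*}
Recall that $e$ and $\tilde e$ are supported on $C_H(O_p(H))$.

\smallskip
(b) Suppose that $E\ne1$ is a normal elementary abelian $p$-subgroup of $H$. Set $W:=H/C_H(E)$, $I:=\IBr(C_H(E),e)$, and $\PP_E^+:=E_k^+/k^\times$. For $c\in k^\times$ define
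\begin{align*}
   \Sigma(H,E,e)&:=(E_k^+\times I)/W\,,\\
   Z_c(H,E,e)&:=\{(w,x,S)\in W\times\PP_E^+\times I\mid w\text{ acts on the line $x$ as }c,\ {}^wS=S\}/W\,.
\end{align*}
Since $W$ acts freely on $E_k^+$, the entry $w$ is determined by $x$ and $c$. So $Z_c(H,E,e)$ is a variety whose points are the $k^\times$-orbits of $c$-fixed points of $\Sigma(H,E,e)$. Moreover, the stabilizer in $W$ of a point of $\PP_E^+$ embeds into $k^\times$, and so it is a cyclic $p'$-group.

The set $\Sigma(B)$ is the disjoint union of the sets $\Sigma(N_G(E),E,\br_E(b))$, with $E$ taken up to conjugacy. We write $Z_c(B)=\Sigma(B)^c/k^\times$ for the corresponding union of the varieties $Z_c(N_G(E),E,\br_E(b))$.

\smallskip
(c) If a $p$-regular element $s$ normalizes an elementary abelian $p$-group $E_0$, let $m_c(s)$ be the dimension of the $c$-eigenspace of $s$ on $(E_0)_k$. With $\sigma=(E_0<\cdots<E_n)$ running as in the definition of $\rho(B)$, and with an indeterminate $T$, set
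\begin{equation*}
   \lambda_c(B):=\sum_\sigma(-1)^n\langle m_c\rangle_{G_\sigma,b_\sigma}\quad\text{and}\quad
   \Pi_B(T):=\sum_\sigma(-1)^n\langle T^{m_1}-1\rangle_{G_\sigma,b_\sigma}\,.
\end{equation*}
\end{notation}

\begin{lemma}\label{lem Clifford}
Let $C$ be a normal subgroup of $N\le G$ and let $e$ be an $N$-stable central idempotent of $kC$. Let $w,w'\in N/C$ be such that $w$ is $p$-regular and $\langle w,w'\rangle$ is cyclic. Then
\begin{equation}\label{eqn beta}
   \frac1{|C|}\sum_{s\in w\cap N_{p'}}\ \sum_{h\in w'}\tilde e(hsh^{-1}s^{-1})=\bigl|\IBr(C,e)^{\langle w,w'\rangle}\bigr|\,.
\end{equation}
In particular, $\langle1\rangle_{H,e}=l(kHe)$.
\end{lemma}

\begin{proof}
Consider the following operator on the functions on $w$ that vanish outside $N_{p'}$. First average the conjugates by the elements $h\in w'$, then apply $f\mapsto\sum_g\tilde e(g)f(g\,\cdot\,)$, and then restrict to $w\cap N_{p'}$. Its trace in the basis of characteristic functions of elements is the left hand side of (\ref{eqn beta}).

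Its image lies in the subspace of $C$-invariant functions. By Clifford theory for the cyclic $p'$-quotient $\langle w\rangle$, this subspace has the basis $\tilde\phi|_w$, for $\phi\in\IBr(C)^w$. Here $\tilde\phi$ is a chosen extension of $\phi$ to the preimage of $\langle w\rangle$, taken to be $0$ on $p$-singular elements. The second step fixes $\tilde\phi|_w$ if $\phi\in\IBr(C,e)$ and kills it otherwise. The first step permutes the basis elements up to scalars. If $w'$ fixes $\phi$, then $\phi$ extends to the preimage of the cyclic group $\langle w,w'\rangle$, so the scalar is $1$. Hence the trace equals the right hand side. For the last statement take $C=N=H$.
\end{proof}

\begin{lemma}\label{lem normal}
Let $E_0\ne1$ be a normal elementary abelian $p$-subgroup of $H\le G$ and let $e$ be a central idempotent of $kH$. Then, for all $c\in k^\times$ and $j\ge1$,
\begin{equation*}
   \langle m_c\rangle_{H,e}=\sum_E\chi\bigl(Z_c(N_H(E),E,e)\bigr)\quad\text{and}\quad
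   \langle q^{jm_1}-1\rangle_{H,e}=\sum_E\bigl|\Sigma(N_H(E),E,e)^{F^j}\bigr|\,,
\end{equation*}
where $E$ runs through the non-trivial subgroups of $E_0$ up to $H$-conjugacy.
\end{lemma}

\begin{proof}
Let $\PP^{s,c}$ be the projective space of the $c$-eigenspace of $s$ on $(E_0)_k$. If $\tilde e(hsh^{-1}s^{-1})\ne0$, then the actions of $s$ and $h$ on $E_0$ commute. In that case $h$ acts on $\PP^{s,c}$, and $L(h,\PP^{s,c})=m_c(s)$. The projective space of $(E_0)_k$ is the disjoint union of the locally closed subsets $\PP_E^+$, which are permuted by $H$. Only those $E$ which are normalized by both $s$ and $h$ contribute to $L(h,\PP^{s,c})$. Write $N:=N_H(E)$, $C:=C_H(E)$ and $W:=N/C$, and let $\beta(w,w')$ be the left hand side of (\ref{eqn beta}). We obtain
\begin{equation*}
   \langle m_c\rangle_{H,e}=\sum_E\frac1{|W|}\sum_{w,w'}\beta(w,w')\,L\bigl(w',\PP_E^+\cap\PP^{w,c}\bigr)\,,
\end{equation*}
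where $(w,w')$ runs through the commuting pairs in $W$ with $w$ $p$-regular.

By (\ref{eqn DL}), a term vanishes unless $w$ and $w'_{p'}$ fix a common point of $\PP_E^+$. If they do, then $\langle w,w'_{p'}\rangle$ is a cyclic $p'$-group, by \ref{not brackets}(b), and so $\langle w,w'\rangle$ is cyclic. By Lemma~\ref{lem Clifford} we may therefore replace $\beta(w,w')$ by $|\IBr(C,e)^{\langle w,w'\rangle}|$ in every term. The sum over $w$ is then the Lefschetz number of $w'$ on the variety of triples in the definition of $Z_c(N,E,e)$. The first equation now follows from (\ref{eqn DL}).

For the second equation, Lang's theorem shows that $q^{jm_1(s)}-1$ is the number of non-zero $a\in(E_0)_k$ with $sa=a$ and $F^ja=ha$. If such an $a$ lies in $E_k^+$, then $s\in C$ and $h\in N$. Thus
\begin{equation*}
   \langle q^{jm_1}-1\rangle_{H,e}=\sum_E\frac1{|W|}\sum_{w'\in W}\beta(1,w')\cdot|\{a\in E_k^+\mid F^ja=w'a\}|\,.
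\end{equation*}
As $\beta(1,w')=|\IBr(C,e)^{w'}|$, the term for $E$ counts the $F^j$-stable $W$-orbits on $E_k^+\times\IBr(C,e)$.
\end{proof}

\begin{proposition}\label{prop chains}
One has $\lambda_c(B)=\chi(Z_c(B))$ for all $c\in k^\times$, and $\Pi_B(q^j)=|\Sigma(B)^{F^j}|$ for all $j\ge1$. Moreover, $\rho(B)=\sum_c\lambda_c(B)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem normal}, $\lambda_c(B)$ is the sum of the numbers
\begin{equation*}
   (-1)^n\chi\bigl(Z_c(G_\sigma\cap N_G(E),E,b_\sigma)\bigr)
\end{equation*}
over the $G$-orbits of pairs $(E,\sigma)$ with $1\ne E\le E_0$. We cancel terms in the manner of \cite{KR}. If $E<E_0$, let $\sigma'$ be the chain $E<E_0<\cdots<E_n$. Then $G_{\sigma'}=G_\sigma\cap N_G(E)$ and $b_{\sigma'}=b_\sigma$, so the terms for $(E,\sigma)$ and $(E,\sigma')$ cancel. The only remaining pairs are those in which $\sigma$ consists of $E$ alone, and their terms add up to $\chi(Z_c(B))$. The same cancellation gives the formula for $\Pi_B(q^j)$. The last statement follows from $\sum_cm_c(s)=\rk(E_0)$ and Lemma~\ref{lem Clifford}.
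\end{proof}

In view of Proposition~\ref{prop chains}, the following theorem implies Theorem~A.

\begin{theorem}\label{thm refined}
If $B$ and $B'$ are stably equivalent of Morita type, then $\Pi_B=\Pi_{B'}$, and $\lambda_c(B)=\lambda_c(B')$ for all $c\in k^\times$.
\end{theorem}

\begin{proof}
We identify $V(B)$ with $V(B')$ as in Proposition~\ref{prop invariance}. Let $v\ne0$ be a point fixed by $F^j$, and let $\mu$ be its stabilizer in $k^\times$. The elements of $\mu$ fix a non-zero point $[a]$ of $V_G$, so their orders divide $|G|_{p'}$. Thus $\mu\le\FF_q^\times$, and $\mu$ commutes with $F$. By Propositions~\ref{prop basis} and \ref{prop invariance}, the finite sets $\Sigma_v(B)$ and $\Sigma_v(B')$ afford isomorphic permutation modules over $\FF_p$ for $\mu\times\langle F^j\rangle$.

If a permutation $\gamma$ has $n_d$ cycles of length $d$, then the fixed space of $\gamma^m$ on the permutation module has dimension $\sum_dn_d\gcd(d,m)$. These dimensions determine the numbers $n_d$. We conclude:
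\begin{equation}\label{eqn fixed}
   |\Sigma_v(B)^\gamma|=|\Sigma_v(B')^\gamma|\quad\text{for all }\gamma\in\mu\times\langle F^j\rangle\,.
\end{equation}
Taking $\gamma=F^j$ and summing over $v$ gives $\Pi_B(q^j)=\Pi_{B'}(q^j)$ for all $j$, by Proposition~\ref{prop chains}. Hence $\Pi_B=\Pi_{B'}$.

Next let $P$ be the projective variety of $\HH^{\ev}(B)$, whose points are the $k^\times$-orbits on $V(B)\smallsetminus\{0\}$. By Proposition~\ref{prop basis}(b) we have quasi-finite morphisms $Z_c(B)\to P$ and $Z_c(B')\to P$ defined over $\FF_q$. We verify the hypothesis of Lemma~\ref{lem Euler}. Let $x\in P$ be fixed by $F^j$. Every element of $k^\times$ is a $(q^j-1)$-th power, so $x$ is the orbit of an $F^j$-fixed point $v$. If $c\notin\mu$, both fibers over $x$ are empty. Otherwise they are $\Sigma_v(B)^c/\mu$ and $\Sigma_v(B')^c/\mu$.

Let $\gamma$ be a power of $F^j$ which acts on $\Sigma_v(B)$ and on $\Sigma_v(B')$ as the $p$-part of $F^j$. The number of its fixed points on the first fiber is
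\begin{equation*}
   \frac1{|\mu|}\sum_{d\in\mu}\bigl|\Sigma_v(B)^{\langle c,\,d\gamma\rangle}\bigr|\,.
\end{equation*}
If $c'$ generates the cyclic $p'$-group $\langle c,d\rangle$, then $\langle c,d\gamma\rangle$ has the same fixed points as the single element $c'\gamma$. By (\ref{eqn fixed}) we obtain the same number for $B'$. Lemma~\ref{lem Euler} now gives $\chi(Z_c(B))=\chi(Z_c(B'))$, and Proposition~\ref{prop chains} completes the proof.
\end{proof}

\section{The number of simple modules}\label{sec simples}

\begin{theorem}{\rm (\cite{OpenAI})}\label{thm AWC}
For every block $A$ of a finite group, $l(A)$ equals the number of conjugacy classes of weights of $A$.
\end{theorem}

\begin{nothing}\label{noth AWC}
We use two standard consequences of Theorem~\ref{thm AWC}.

\smallskip
(a) By \cite{KR}, one has $l(B)=\sum_\sigma(-1)^n\,l(kG_\sigma b_\sigma)$, with $\sigma$ running as in the definition of $\rho(B)$.

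\smallskip
(b) Let $(D,e_D)$ be a maximal $B$-Brauer pair with fusion system $\calF$, and let $(Q,e_Q)\le(D,e_D)$ for $Q\le D$. Then $l(B)$ is the sum, over the $\calF$-conjugacy classes of centric radical subgroups $Q$, of the number of projective simple modules of $k[N_G(Q,e_Q)/Q]$ on which $e_Q$ acts as the identity. See \cite[Section~IV.5]{AKO}.
\end{nothing}

\begin{proposition}\label{prop abelian}
Suppose that $E:=\Omega_1(D)$ is abelian. Set $e:=e_E$ and $N:=N_G(E,e)$. Then $l(B)=l(kNe)$ and $\rho(B)=\rk(E)\cdot l(B)$.
\end{proposition}

\begin{proof}
The subgroup $E$ is abelian and strongly closed. So it is normal in $\calF$, and it lies in every centric radical subgroup $Q$, see \cite[Section~I.4]{AKO}. In particular, $kNe$ is a block with maximal Brauer pair $(D,e_D)$ and fusion system $\calF$. For each such $Q$ we have $E=\Omega_1(Q)$, and hence $N_G(Q,e_Q)\le N$. Now \ref{noth AWC}(b) gives $l(B)=l(kNe)$.

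The idempotent $b_\sigma$ is a sum of blocks $f$ of $kC_G(E_n)$, which are permuted by $G_\sigma$. By the Fong--Reynolds reduction,
\begin{equation*}
   \rho(B)=\sum_{(\sigma,f)}(-1)^n\,\rk(E_0)\cdot l(kHf)\,,\quad\text{where }H:=G_\sigma\cap N_G(E_n,f)\,.
\end{equation*}
The sum runs over the $G$-orbits of pairs $(\sigma,f)$ such that $(E_n,f)$ is a $B$-Brauer pair. Every orbit contains a pair with $(E_n,f)\le(D,e_D)$, and then $(E_n,f)\le(E,e)$. Since $N$ controls $\calF$, the orbits correspond to the $N$-orbits of chains $\sigma$ in $E$.

For such a chain, $kHf$ is a block, and $(E,e)$ is one of its Brauer pairs. Its defect groups are conjugate to subgroups of $D$. So if $(R,e')$ is a maximal Brauer pair of $kHf$ containing $(E,e)$, then $\Omega_1(R)=E$. Moreover, $N_H(E,e)=N_\sigma$. The first paragraph, applied to $kHf$, gives $l(kHf)=l(kN_\sigma e)$.

For an elementary abelian $p$-subgroup $E'$ of $N$ we have $\br_{E'}(e)=e$ if $E'\le E$, and $\br_{E'}(e)=0$ otherwise. Therefore $\rho(B)=\rho(kNe)$. Finally, Proposition~\ref{prop chains} for $kNe$ and Lemma~\ref{lem normal} for the normal subgroup $E$ of $N$ give
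\begin{equation*}
   \rho(kNe)=\sum_c\chi(Z_c(kNe))=\sum_c\langle m_c\rangle_{N,e}=\rk(E)\cdot l(kNe)\,.
\end{equation*}
\end{proof}

\begin{proof}{\em of Theorem B.}\quad
The set $\Sigma(B)$ is a finite union of finite quotients of the varieties $E_k^+$ with $\br_E(b)\ne0$. By Proposition~\ref{prop chains}, the degree of $\Pi_B$ is therefore the $p$-rank of $D$. So Theorem~\ref{thm refined} recovers the known fact that $D$ and $D'$ have the same $p$-rank $r\ge1$. By Proposition~\ref{prop abelian} and Theorem~A,
\begin{equation*}
   r\cdot l(B)=\rho(B)=\rho(B')=r\cdot l(B')\,.
\end{equation*}
By \cite{LZZ}, two indecomposable non-simple $k$-algebras which are stably equivalent of Morita type have the same number of simple modules if and only if their commutator quotients have the same dimension. Since $\dim B/[B,B]=|\Irr(B)|$, we also obtain $|\Irr(B)|=|\Irr(B')|$.
\end{proof}

\begin{proof}{\em of Theorem C.}\quad
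As in the previous proof, $D'$ has $2$-rank at most $2$. Let $\omega\in k$ be a primitive third root of unity. If $b_\sigma\ne0$ then $|E_0|\le4$. An element $s\in G_\sigma$ of odd order then acts on $(E_0)_k$ either trivially or with the eigenvalues $\omega$ and $\omega^{-1}$. In both cases
\begin{equation*}
   1=m_\omega(s)-\bigl(T^{m_1(s)}-1\bigr)\big|_{T=0}\,.
\end{equation*}
By \ref{noth AWC}(a) and Lemma~\ref{lem Clifford}, this gives
\begin{equation}\label{eqn rank two}
   l(B)=\lambda_\omega(B)-\Pi_B(0)\,.
\end{equation}
The same formula holds for $B'$. So $l(B)=l(B')$ by Theorem~\ref{thm refined}, and $|\Irr(B)|=|\Irr(B')|$ follows as before.
\end{proof}

\section{Examples}\label{sec examples}

\begin{example}
The class of $p$-groups $D$ with abelian $\Omega_1(D)$ is closed under subgroups and direct products. It contains the abelian $p$-groups, the metacyclic $p$-groups for odd $p$, the generalized quaternion groups, and the Sylow $2$-subgroups of $\mathrm{Sz}(2^n)$ and $\mathrm{PSU}_3(2^n)$. Theorem~B applies to any two blocks with defect groups in this class, whatever their fusion systems are.

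Theorem~C applies, for instance, if $D$ is dihedral, semidihedral, a wreath product $C_{2^n}\wr C_2$, or the central product of $D_8$ and $Q_8$.
\end{example}

\begin{example}
Let $B$ be the principal $2$-block of the alternating group $A_6$. There are five classes of chains: a subgroup of order $2$ with stabilizer $D_8$, two four-groups with stabilizer $S_4$, and two chains with two terms and stabilizer $D_8$. Each stabilizer has a single block, so $\langle f\rangle_{G_\sigma,b_\sigma}$ is the sum of $f$ over the $2$-regular classes of $G_\sigma$. We find
\begin{equation*}
   \lambda_\omega(B)=2\,,\quad\Pi_B(T)=2T^2-T-1\,,\quad\rho(B)=1+2\cdot4-2=7\,.
\end{equation*}
Formula (\ref{eqn rank two}) gives the correct value $l(B)=3$. However, $\rho(B)$ is not a multiple of $l(B)$, because subgroups $E_0$ of different ranks contribute. For general defect groups we do not know how to separate these contributions. If the part of $\rho(B)$ coming from each rank were shown to be invariant, then \ref{noth AWC}(a) would give the conjecture for all pairs of blocks.
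\end{example}

\end{document}
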